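\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vm}{\mathbf m}
\newcommand{\vF}{\mathbf F}
\newcommand{\vK}{\mathbf K}
\newcommand{\vZ}{\mathbf Z}
\newcommand{\vphi}{\boldsymbol\varphi}
\newcommand{\vz}{\boldsymbol\zeta}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
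\newcommand{\PP}{\mathbb P}
\newcommand{\mf}{\mathfrak F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\weak}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Stochastic Navier--Stokes--Fourier equations]{Stochastic Navier--Stokes--Fourier equations:\\ existence by a single approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Breit and Feireisl on the existence of weak martingale solutions to the Navier--Stokes--Fourier system with random initial data, a random heat source and multiplicative noise. The approximate solutions consist of countably many deterministic weak solutions, joined by random jumps of the momentum. The time step is the only parameter, the probability space is changed once, and It\^o's formula is not used. The existence theorem for the system without noise is quoted. The compactness of the temperature and the density is proved in full.
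\end{abstract}

\maketitle

\section{Introduction}

Large-data weak solutions for compressible viscous fluids go back to Lions \cite{Li} and Feireisl \cite{Fe} in the barotropic case. A theory for heat-conducting fluids, based on an entropy inequality and the balance of total energy, is developed in the monograph of Feireisl and Novotn\'y \cite{FN}. A random force of the form $\vr\dd W$ can be treated path by path \cite{FMN}. For nonlinear multiplicative noise, martingale solutions of the barotropic system were constructed by Breit and Hofmanov\'a \cite{BH} and by Smith \cite{Sm}; see also \cite{BFH}. Heat conduction was added by Smith and Trivisa \cite{ST} and, in the framework of \cite{FN}, by Breit and Feireisl \cite{BF}. We give a new proof of the main theorem of \cite{BF}.

The unknowns are the density $\vr$, the temperature $\vt$ and the velocity $\vu$ of a fluid in a bounded domain $Q\subset\R^3$. In the entropy formulation they satisfy
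\begin{subequations}\label{sys}
\begin{align}
\dd\vr+\Div(\vr\vu)\dd t&=0,\\
\dd(\vr\vu)+[\Div(\vr\vu\otimes\vu)+\nabla p]\dd t&=\Div\bS\dd t+\vr\vF(\vr,\vt,\vu)\dd W,\\
\partial_t(\vr s)+\Div\Big(\vr s\vu-\frac{\kappa\nabla\vt}{\vt}\Big)&\ge\sigma+\frac{\vr H}{\vt},\label{sysc}\\
\dd\int_Q\Big[\frac12\vr|\vu|^2+\vr e\Big]&=\int_Q\Big[\vr H+\frac12\vr|\vF|^2\Big]\dd t+\int_Q\vr\vu\cdot\vF\dd W,
\end{align}
\end{subequations}
with $\vu=0$ and $\nabla\vt\cdot\mathbf n=0$ on $\partial Q$. Here $W$ is a cylindrical Wiener process, $H$ is a random heat source, and
\[
\bS=\mu(\vt)\Big(\nabla\vu+\nabla\vu^T-\frac23\Div\vu\,\mathbb I\Big)+\eta(\vt)\Div\vu\,\mathbb I,\qquad
\sigma=\frac1\vt\Big(\bS:\nabla\vu+\frac{\kappa(\vt)}{\vt}|\nabla\vt|^2\Big).
\]

The proof in \cite{BF} carries the noise through every layer of the deterministic construction and adds further layers. Six parameters are removed in turn: a time step, a velocity cut-off, a Galerkin dimension, a mollification of the noise, an artificial viscosity and an artificial pressure. Each limit involves a stochastic compactness argument. It\^o's formula is needed for the energy, for the pressure and for the effective viscous flux. Recent work such as \cite{Ts} follows the same pattern. Our proof has one limit, and rests on three observations.

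\emph{(i) The noise can be added after the deterministic problem has been solved.} We let the fluid evolve without noise for a short time, add a random increment to $\sqrt\vr\,\vu$, and restart. The equation of continuity and the entropy inequality are unaffected. The energy balance, including the It\^o correction, comes from expanding a square.

\emph{(ii) After rounding the data and the Wiener increments, only countably many deterministic problems occur.} Their solutions can be chosen arbitrarily and have common restarting times. Neither uniqueness nor a measurable selection is needed.

\emph{(iii) The noise does not affect high frequencies.} We derive the effective viscous flux identity with $\nabla(\Delta-\lambda^2)^{-1}$ in place of $\nabla\Delta^{-1}$. Both operators detect the same oscillations, but the first has norm $2/\lambda$ on $L^\infty$, so the stochastic term is $O(1/\lambda)$. Strong convergence of the density is therefore obtained path by path, before any stochastic integral or limit momentum equation has been identified.

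We use the \emph{statement} of the existence theorem of \cite{FN} for the system without noise (Theorem~\ref{thm:det}), whose own proof has several layers. It serves only as a supply of solutions. The deterministic stability theory does not apply to our approximations, whose forces are sums of Dirac masses in time with unbounded total variation. We prove the required compactness, including the steps for which \cite{BF} refers to the proofs in \cite{FN}. The other quoted results are general tools of analysis and probability. No result of \cite{BF} is used.

Several ingredients are borrowed. Splitting of drift and noise was applied to compressible flows by Berthelin and Vovelle \cite{BV} and Smith \cite{Sm}, and recently in \cite{DKT}. In those works it solves a regularized system, and further limits follow. Smith also used the form of Skorokhod's theorem that we need. The effective viscous flux method is due to Lions \cite{Li}. Section~\ref{ss:dens} is Feireisl's argument \cite{Fe}, written in terms of a Young measure. The pressure estimate and the treatment of the temperature follow \cite{FN}, and Lemma~\ref{lem:ito} is a variant of \cite[Lemma 2.1]{DGT}.

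The theorem is stated in Section~\ref{sec:frame}. We construct the approximate solutions in Section~\ref{sec:appr} and estimate them in Section~\ref{sec:bounds}. Section~\ref{sec:comp} contains the pathwise compactness argument, and the limit is taken in Section~\ref{sec:limit}.

\section{Mathematical framework and the main result}\label{sec:frame}

Let $T>0$ and $Q_T=(0,T)\times Q$. We write $L^qX$ for $L^q(0,T;X(Q))$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(Q)$, and $(f)_Q$ for the mean of $f$. Lebesgue measure is omitted from integrals. With $U=(\vr,\vt,\vu)$ we associate
\begin{gather*}
\vm=\vr\vu,\qquad \vv=\sqrt\vr\,\vu,\qquad \cS=\vr s,\qquad \cE=\tfrac12|\vv|^2+\vr e,\qquad E=\int_Q\cE,\\
\bT=\vm\otimes\vu+p\,\mathbb I-\bS,\qquad
\cM(\vphi)=\int_{Q_T}\big[\vm\cdot\partial_t\vphi+\bT:\nabla\vphi\big].
\end{gather*}
These quantities inherit the subscripts of $U$. A \emph{state} is a triple $U$ of measurable functions on $Q$ with $\vr\ge0$, $\vt>0$, $\int_Q\vr>0$ and $\cE,\cS\in L^1(Q)$.

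\subsection{Random data}\label{ss:data}

The data are given on a stochastic basis $(\Omega,\mf,(\mf_t),\PP)$ with a complete right-continuous filtration. We identify $W$ with a sequence $(\beta_k)_{k\ge1}$ of independent $(\mf_t)$-Wiener processes.

The initial datum $U_0$ is an $\mf_0$-measurable random variable in $L^1(Q;\R^5)$ with law $\Lambda$. It is a state, and
\begin{equation}\label{init}
0<\underline\vr<(\vr_0)_Q<\Ov\vr,\qquad \E\big[(E_0+\|\cS_0\|_{L^1})^r\big]<\infty\quad\text{for all }r\ge1,
\end{equation}
with deterministic $\underline\vr,\Ov\vr$. The force is $\vr\vF\dd W=\sum_k\vr\vF_k(x,\vr,\vt,\vu)\dd\beta_k$, where
\begin{equation}\label{force}
\vF_k\in C(\Ov Q\times[0,\infty)^2\times\R^3;\R^3),\qquad|\vF_k|\le f_k(1+|\vu|),\qquad\sum_kf_k^2<\infty .
\end{equation}
The heat source satisfies, with a deterministic $\Ov H$,
\begin{equation}\label{heat}
H\in C([0,T]\times\Ov Q),\qquad0\le H\le\Ov H,\qquad H\text{ is progressively measurable}.
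\end{equation}
If only the law of $(U_0,H)$ is prescribed, one takes $(U_0,H)$ to be $\mf_0$-measurable on a product space.

A random variable in $L^1(Q_T)$ is called progressively measurable if its restriction to $(0,t)\times Q$ is $\mf_t$-measurable for every $t$. The limit of its backward time averages is then a progressive $L^1(Q)$-valued representative, which we use in stochastic integrals.

\subsection{Structural and constitutive assumptions}\label{ss:struct}

With $Z=\vr\vt^{-3/2}$ and $a>0$, let
\[
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad\vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad\vr s=\vr S(Z)+\frac{4a}3\vt^3,
\]
extended by continuity to $\vr=0$. We assume that $P\in C^1[0,\infty)\cap C^2(0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\[
0<-ZS'(Z)=\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z}<c,\qquad\lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=p_\infty>0 .
\]
The coefficients $\mu,\eta,\kappa\in C^1[0,\infty)$ satisfy
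\[
1+\vt\lesssim\mu\lesssim1+\vt,\qquad0\le\eta\lesssim1+\vt,\qquad|\mu'|+|\eta'|\lesssim1,\qquad1+\vt^3\lesssim\kappa\lesssim1+\vt^3 .
\]

We record some consequences. The function $P(Z)/Z^{5/3}$ decreases, so $p_\infty Z^{5/3}\le P\lesssim Z+Z^{5/3}$. Since $P'>0$ and $P'\ge\frac53p_\infty Z^{2/3}-\frac23c$, we also have $P'\gtrsim Z^{2/3}$. Hence
\begin{equation}\label{pe}
\vr^{5/3}+\vt^4\lesssim p\lesssim\vr e\lesssim1+\vr^{5/3}+\vt^4,\qquad\partial_\vr p\gtrsim\vr^{2/3}.
\end{equation}
The bound on $S'$ gives $|S(Z)|\lesssim1+|\log Z|$ and $S(Z)\le S(Z_0)+cZ_0/Z$ for every $Z_0>0$. Thus $\partial_\vt\cS>0$ and
\begin{equation}\label{ent}
|\cS|\lesssim\vt^3+\vr(1+|\log\vr|+|\log\vt|),\qquad\cS\le\vr S(Z_0)+cZ_0\vt^{3/2}+\tfrac{4a}3\vt^3 .
\end{equation}
Finally,
\begin{equation}\label{squares}
\sigma=\frac{\mu}{2\vt}\Big|\nabla\vu+\nabla\vu^T-\frac23\Div\vu\,\mathbb I\Big|^2+\frac\eta\vt|\Div\vu|^2+\frac{\kappa}{\vt^2}|\nabla\vt|^2,
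\end{equation}
so that for $\vu\in W^{1,2}_0(Q)$ integration by parts gives
\begin{equation}\label{korn}
\|\vu\|^2_{W^{1,2}}+\|\nabla\vt\|^2+\|\nabla\log\vt\|^2\lesssim\int_Q\sigma .
\end{equation}

\subsection{Martingale solutions}

\begin{Definition}\label{def}
A \emph{martingale solution} of \eqref{sys} with initial law $\Lambda$ consists of a stochastic basis, data $(U_0,H,W)$ on it as in Section~\ref{ss:data}, and a progressively measurable $U=(\vr,\vt,\vu)$ such that the following holds almost surely.
\begin{enumerate}
\item We have $\vr\ge0$, $\vt>0$, $\vr\in C_w([0,T];L^{5/3})$, $\vm\in C_w([0,T];L^{5/4})$, $\vu\in L^2W^{1,2}_0$, and the random variable
\[
\sup_t\|\vr\|_{L^{5/3}}^{5/3}+\sup_t\|\vm\|_{L^{5/4}}^{5/4}+\|\vt\|^4_{L^\infty L^4}+\|\vt\|^2_{L^2W^{1,2}}+\|\vu\|^2_{L^2W^{1,2}}
\]
has finite expectation.
\item For all $\psi\in C_c^\infty([0,T)\times\R^3)$,
\begin{equation}\label{wc}
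\int_{Q_T}[\vr\,\partial_t\psi+\vm\cdot\nabla\psi]=-\int_Q\vr_0\psi(0).
\end{equation}
\item For all $\psi\in C_c^\infty[0,T)$ and $\vphi\in C_c^\infty(Q;\R^3)$,
\begin{equation}\label{wm}
\cM(\psi\vphi)+\psi(0)\int_Q\vm_0\cdot\vphi=-\sum_k\int_0^T\psi\Big(\int_Q\vr\vF_k(U)\cdot\vphi\Big)\dd\beta_k .
\end{equation}
\item For all $0\le\psi\in C_c^\infty([0,T)\times\R^3)$,
\begin{equation}\label{ws}
\int_{Q_T}\Big[\cS\,\partial_t\psi+\Big(\cS\vu-\frac{\kappa\nabla\vt}\vt\Big)\cdot\nabla\psi+\Big(\sigma+\frac{\vr H}\vt\Big)\psi\Big]\le-\int_Q\cS_0\psi(0).
\end{equation}
\item For all $\psi\in C_c^\infty[0,T)$,
\begin{equation}\label{we}
\begin{split}
-\int_0^T\psi'E={}&\psi(0)E_0+\int_{Q_T}\psi\Big[\vr H+\frac12\sum_k\vr|\vF_k(U)|^2\Big]\\
&+\sum_k\int_0^T\psi\Big(\int_Q\vm\cdot\vF_k(U)\Big)\dd\beta_k .
\end{split}
\end{equation}
\end{enumerate}
\end{Definition}

\begin{Remark}
This is \cite[Definition 2.1]{BF}, with the evident misprints of the arXiv version corrected; in particular, \eqref{ws} is the weak form of \eqref{sysc}. The hypotheses are those of \cite{BF}, except that \eqref{force} is weaker than the $C^1$ bounds assumed there.
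\end{Remark}

\begin{Theorem}[Breit and Feireisl {\cite[Theorem 2.1]{BF}}]\label{thm:main}
Let $Q\subset\R^3$ be a bounded domain of class $C^{2+\nu}$, $\nu>0$, and let the assumptions of Sections~\ref{ss:data} and~\ref{ss:struct} hold. Then \eqref{sys} has a martingale solution with initial law $\Lambda$. Its data have the same joint law as the given $(U_0,H,W)$.
\end{Theorem}

\section{The approximate problem}\label{sec:appr}

\subsection{The system without noise}

Call $b\in C^1[0,\infty)$ \emph{admissible} if $b'$ is constant for large arguments. Then $b^\flat(r)=rb'(r)-b(r)$ is bounded. The renormalized equation of continuity is
\begin{equation}\label{ren}
\int_{Q_T}\big[b(\vr)\partial_t\psi+b(\vr)\vu\cdot\nabla\psi-b^\flat(\vr)\Div\vu\,\psi\big]=-\int_Qb(\vr_0)\psi(0)
\end{equation}
for all admissible $b$ and all $\psi\in C_c^\infty([0,T)\times\R^3)$. It contains \eqref{wc}. We shall use the cut-offs $T_N(r)=NT_1(r/N)$, $N\in\mathbb N$, where $T_1$ is smooth and concave, $T_1(r)=r$ for $r\le1$, and $T_1(r)=2$ for $r\ge3$.

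\begin{Theorem}[Feireisl and Novotn\'y {\cite[Theorems 3.1 and 3.2]{FN}}]\label{thm:det}
Let $Q$ be as in Theorem~\ref{thm:main} and let the assumptions of Section~\ref{ss:struct} hold. For every $T>0$, every state $U_0$ and every $0\le H\in L^\infty(Q_T)$, there is $U$ with $\vr\ge0$, $\vt>0$ that satisfies \eqref{ren} and \eqref{wm}--\eqref{we} with $\vF=0$. Moreover,
\[
\vr\in C([0,T];L^1),\quad\cE\in L^\infty L^1,\quad\vu\in L^2W_0^{1,2},\quad\vt,\log\vt\in L^2W^{1,2},
\]
and $p\in L^q(Q_T)$ for some $q>1$.
\end{Theorem}

\subsection{Iteration scheme}

Fix $n\in\mathbb N$, and put $h=T/n$ and $I_j=((j-1)h,jh]$. A random object is \emph{discrete} if it takes countably many values.

We first round the data. Let $\Phi(U)=(\vr,\vt,\vu,\vm,\cE,\cS)$. Every subset of $L^1(Q)$ or of $C(\Ov Q)$ is separable. Choosing the first sufficiently close member of a dense sequence, we obtain a discrete $\mf_0$-measurable state $U_{0,n}$ and discrete $\mf_{jh}$-measurable functions $H^j\in C(\Ov Q)$, $0\le j<n$, with
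\begin{equation}\label{round}
\|\Phi(U_{0,n})-\Phi(U_0)\|_{L^1}\le h,\quad(\vr_{0,n})_Q<\Ov\vr,\qquad|H^j-H(jh)|\le h,\quad0\le H^j\le\Ov H .
\end{equation}
For $1\le j,k\le n$, let $\xi_{jk}$ be the increment $\beta_k(jh)-\beta_k((j-1)h)$ rounded towards zero to a multiple of $h$. For fixed $j$ these variables are discrete, centred, $\mf_{jh}$-measurable, and independent of each other and of $\mf_{(j-1)h}$.

We construct deterministic times $t_0=0$, $t_j\in(jh,(j+1)h)$ for $1\le j\le n$, and a random field $U=U_n$ on $[0,t_n)\supset[0,T]$. The index $n$ is mostly suppressed until Section~\ref{sec:comp}. Put $U(t_0+)=U_{0,n}$. Suppose that $U|_{[0,t_{j-1})}$ and the state $U(t_{j-1}+)$ have been defined, and are discrete and $\mf_{(j-1)h}$-measurable.

\emph{Deterministic step.} For each of the countably many values of $(U(t_{j-1}+),H^{j-1})$, choose one solution on $[t_{j-1},2T]$ from Theorem~\ref{thm:det}. For each of these solutions, almost every time $t$ is a Lebesgue point of $t\mapsto\Phi(U(t))\in L^1(Q)$ at which $U(t)$ is a state. Let $t_j\in(jh,(j+1)h)$ be such a time for all of them. Let $U$ be the chosen solution on $[t_{j-1},t_j)$, and let $U(t_j-)$ be its value at $t_j$. Set $H_n=H^{j-1}$ on this interval.

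\emph{Random step.} Define
\begin{equation}\label{kick}
\vK_{jk}=\mathbf 1_{\{\vr(t_j-)>0\}}\,\frac1h\int_{I_j}\sqrt\vr\,\vF_k(U)\dd t,\qquad\vz_j=\sum_{k\le n}\vK_{jk}\,\xi_{jk}\in L^2(Q).
\end{equation}
Let $U(t_j+)$ have the same density and temperature as $U(t_j-)$, and
\[
\vv(t_j+)=\vv(t_j-)+\vz_j .
\]
This defines a state, because $\vz_j$ vanishes on the vacuum, where we set the velocity to zero. It is discrete and $\mf_{jh}$-measurable, which closes the induction. By construction,
\begin{equation}\label{pred}
U|_{[0,t_j)},\quad U(t_j-),\quad\vK_{jk}\quad\text{are discrete and $\mf_{(j-1)h}$-measurable.}
\end{equation}
In particular, $U$ is progressively measurable, and every functional of $U$ is a random variable.

\subsection{Balance laws}

Since $t_j$ is a Lebesgue point, the weak formulations hold on $[t_{j-1},t_j]$ with end-point terms given by $U(t_{j-1}+)$ and $U(t_j-)$. We add them up. As $\vr$ and $\cS$ are unchanged in the random step, \emph{$U$ satisfies \eqref{ren} and \eqref{ws} with the data $U_{0,n}$, $H_n$}. In particular the mass is constant and at most $\Ov\vr|Q|$. The other two laws become
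\begin{gather}
\cM(\vphi)+\int_Q\vm_{0,n}\cdot\vphi(0)=-\sum_{j<n}\int_Q\sqrt{\vr(t_j)}\,\vz_j\cdot\vphi(t_j),\label{am}\\
E(t)=E_{0,n}+\int_0^t\!\!\int_Q\vr H_n+\sum_{j\ge1:\,t_j<t}\Big[\langle\vv(t_j-),\vz_j\rangle+\frac12\|\vz_j\|^2\Big],\label{ae}
\end{gather}
for $\vphi\in C_c^\infty([0,T)\times Q;\R^3)$ and almost all $t<t_n$.

On each trajectory, $\vm\in L^\infty L^{5/4}$, the jumps of $\vm$ lie in $L^{5/4}(Q)$, and $\bT\in L^q(Q_T)$ for some $q>1$. By cutting off near $\partial Q$ and mollifying, \eqref{am} extends to all $\vphi$ that vanish near $t=0$ and $t=T$ and satisfy
\begin{equation}\label{test}
\vphi\in L^\infty W_0^{1,r}\ \text{ for all }r<\infty,\qquad\partial_t\vphi\in L^2L^6 .
\end{equation}
Since \eqref{am} holds on every trajectory, $\vphi$ may be random.

\section{Uniform bounds}\label{sec:bounds}

In this section the constants are deterministic and independent of $n$. We write $|\cdot|_r$ for the norm of $L^r(\Omega)$, $r\ge2$. Let $G_{jk}$ be $\mf_{(j-1)h}$-measurable with values in a Hilbert space $X$, and let $\|G_{jk}\|_X\le f_kA_j$. In lexicographic order the $G_{jk}\xi_{jk}$ are martingale differences. The inequalities of Burkholder--Davis--Gundy and Minkowski give
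\begin{equation}\label{bdg}
\bigg|\max_{l\le i}\Big\|\sum_{j\le l}\sum_{k\le n}G_{jk}\xi_{jk}\Big\|_X\bigg|_r^2\lesssim h\sum_{j\le i}|A_j|_r^2 .
\end{equation}

\subsection{Energy bounds}

Let $Y_j=1+\esssup_{t<t_j}E(t)$. By \eqref{force},
\[
\|\vK_{jk}\|\lesssim f_kY_j^{1/2},\qquad|\langle\vv(t_j-),\vK_{jk}\rangle|\lesssim f_kY_j .
\]
For a single $j$ and the exponent $2r$, \eqref{bdg} yields $\big|\|\vz_j\|^2\big|_r\lesssim h|Y_j|_r$. Hence \eqref{ae}, \eqref{bdg} and \eqref{init} imply
\[
|Y_{i+1}|_r\lesssim1+\Big(h\sum_{j\le i}|Y_j|_r^2\Big)^{1/2}+h\sum_{j\le i}|Y_j|_r,\qquad\text{so}\quad|Y_{i+1}|_r^2\lesssim1+h\sum_{j\le i}|Y_j|_r^2 .
\]
The discrete Gronwall lemma bounds $|Y_n|_r$. Testing \eqref{ws} with functions of time gives
\begin{equation}\label{totent}
\int_Q\cS_{0,n}+\int_0^t\!\!\int_Q\sigma\le\int_Q\cS(t)\quad\text{for almost all }t,
\end{equation}
and the right-hand side is $\lesssim Y_n$ by \eqref{pe} and \eqref{ent}. Therefore
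\begin{equation}\label{energy}
\Big|Y_n+\int_{Q_T}\sigma\Big|_r\lesssim1,\qquad\big|\|\vz_j\|^2\big|_r\lesssim h\qquad\text{for every }r<\infty .
\end{equation}

Now let $\vphi$ be a random test function as in \eqref{test} such that $\vphi(t_j)$ is determined by $\vr(t_j)$. By \eqref{am}, \eqref{pred}, \eqref{bdg} and \eqref{energy},
\begin{equation}\label{noise}
\E|\cM(\vphi)|\lesssim\|\vphi\|_{L^\infty(\Omega\times Q_T)} .
\end{equation}
This inequality takes the place of It\^o's formula in the next two subsections.

\subsection{Pressure estimates}

The Bogovskii operator $\mathcal B$ is a linear right inverse of the divergence on functions of mean zero. For $1<r<\infty$ it satisfies
\[
\|\mathcal Bf\|_{W_0^{1,r}(Q)}\lesssim\|f\|_{L^r(Q)},\qquad\|\mathcal Bf\|_{L^r(Q)}\lesssim\|f\|_{W^{1,r'}(Q)^*};
\]
see \cite{GHH} and \cite[Theorem 10.11]{FN}. Let $b=(1+T_N)^{1/15}$ and $\vw=\mathcal B[b(\vr)-(b(\vr))_Q]$. Conservation of mass bounds $b(\vr)$ and $b^\flat(\vr)$ in $L^{15}(Q)$, uniformly in $N$, $t$ and $\omega$. With \eqref{ren} and Sobolev's inequality we get
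\[
\|\vw\|_{L^\infty}+\|\nabla\vw\|_{L^{15}}\lesssim1,\qquad
\|\partial_t\vw\|_{L^{30/7}}\lesssim\|b(\vr)\vu\|_{L^{30/7}}+\|b^\flat(\vr)\Div\vu\|_{L^{30/17}}\lesssim\|\vu\|_{W^{1,2}} .
\]
Take $\psi\in C_c^\infty(0,T)$ with $0\le\psi\le1$ and $\|\psi'\|_{L^1}\le2$. As $b$ is bounded, the same computation shows that $\psi\vw$ satisfies \eqref{test}. Isolate the term containing $p\,b(\vr)$ in $\cM(\psi\vw)$. Since
\[
\|\vm\|_{L^{30/23}}\le\|\vr\|_{L^{5/3}}\|\vu\|_{L^6},\qquad\|\vm\otimes\vu\|_{L^{15/14}}\le\|\vr\|_{L^{5/3}}\|\vu\|^2_{L^6},
\]
we obtain
\[
\int_{Q_T}\psi\,p\,b(\vr)\lesssim|\cM(\psi\vw)|+\|\vm\|_{L^\infty L^1}+\int_0^T\Big[\|p\|_{L^1}+\|\vr\|_{L^{5/3}}\|\vu\|_{W^{1,2}}^2+\|1+\vt\|_{L^4}\|\nabla\vu\|\Big].
\]
The right-hand side has bounded expectation by \eqref{korn}, \eqref{energy} and \eqref{noise}. Letting $\psi\to1$ and $N\to\infty$, we conclude from Fatou's lemma and \eqref{pe} that
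\begin{equation}\label{press}
\E\int_{Q_T}\vr^{26/15}\lesssim1 .
\end{equation}

\subsection{High frequencies}

For $\lambda\ge1$ let $\Gamma_\lambda(x)=e^{-\lambda|x|}/(4\pi|x|)$, and define on $\R^3$
\[
\cA_\lambda f=\nabla(\Delta-\lambda^2)^{-1}f=-\nabla\Gamma_\lambda*f,\qquad\cR_\lambda=\nabla\cA_\lambda .
\]
Functions on $Q$ are extended by zero. We have $\Div\cA_\lambda f=f-\lambda^2\Gamma_\lambda*f$ and $\|\nabla\Gamma_\lambda\|_{L^1}=2/\lambda$. The operator $\cR_\lambda$ is a symmetric matrix of self-adjoint multipliers, with symbol $y\otimes y/(|y|^2+\lambda^2)$. By Mikhlin's theorem it is bounded on $L^r$, $1<r<\infty$, uniformly in $\lambda$. For smooth compactly supported $f$ we have $\partial_i\cA_\lambda f=\cA_\lambda\partial_if\to0$ as $\lambda\to\infty$. By density,
\begin{equation}\label{Azero}
\|\cA_\lambda f\|_{W^{1,r}}\lesssim\|f\|_{L^r},\qquad\lim_{\lambda\to\infty}\|\cA_\lambda f\|_{W^{1,r}}=0\qquad(f\in L^r,\ 1<r<\infty).
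\end{equation}

Fix $\psi_i\in C_c^\infty(Q_T)$, $i\in\mathbb N$, with $|\psi_i|\le1$ and with dense span in $C_0(Q_T)$. By \eqref{ren},
\begin{equation}\label{dtA}
\partial_t\cA_\lambda T_N(\vr)=-\cR_\lambda[T_N(\vr)\vu]-\cA_\lambda[T_N^\flat(\vr)\Div\vu]\in L^2L^6 .
\end{equation}
Thus $\psi_i\cA_\lambda T_N(\vr)$ satisfies \eqref{test}. It is bounded by $4N/\lambda$, so \eqref{noise} gives
\begin{equation}\label{high}
\E\big|\cM\big(\psi_i\cA_\lambda T_N(\vr)\big)\big|\lesssim N/\lambda .
\end{equation}

\subsection{Regularity of the momentum in time}

Let $\mathcal W=W^{1/4,2}(0,T;W^{-3,2}(Q))$. Its squared seminorm is $\iint\|f(t)-f(s)\|^2_{W^{-3,2}}|t-s|^{-3/2}$. For every $\tau$,
\begin{equation}\label{step}
\iint_{0<s<\tau\le t<T}(t-s)^{-3/2}\dd s\dd t\le2\sqrt T .
\end{equation}
By Minkowski's inequality this implies $BV(0,T;W^{-3,2})\hookrightarrow\mathcal W$.

According to \eqref{am}, $\vm(t)$ is the sum of $\vm_{0,n}-\int_0^t\Div\bT$ and $\sum_{0<t_j\le t}\sqrt{\vr(t_j)}\,\vz_j$. The variation of the first part is $\lesssim\|\bT\|_{L^1(Q_T)}$, which is controlled by \eqref{energy}. The summands of the second part are orthogonal in $L^2(\Omega;W^{-3,2})$ and have squared norms $\lesssim h$. By \eqref{step}, its expected squared norm in $\mathcal W$ is $\lesssim nh=T$. Hence $\E\|\vm\|_{\mathcal W}\lesssim1$.

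We collect all the estimates in one random variable,
\begin{equation}\label{B}
\begin{split}
B_n={}&Y_n+\int_{Q_T}\big[\sigma+\vr^{26/15}\big]+\|\vm\|_{\mathcal W}+\sum_{j\le n}\|\vz_j\|^2\\
&+\sum_{i,N,l\ge1}2^{l-i-N}\big|\cM\big(\psi_i\cA_{4^l}T_N(\vr)\big)\big| .
\end{split}
\end{equation}
By the last bound and \eqref{energy}, \eqref{press}, \eqref{high},
\begin{equation}\label{EB}
\sup_n\E B_n<\infty .
\end{equation}

\section{Compactness of the temperature and the density}\label{sec:comp}

This section is deterministic. For each $n$ in a sequence tending to infinity we fix one realization of the $n$-th approximation. Constants may depend on this sequence of realizations.

\begin{Proposition}\label{prop:comp}
Suppose that $\sup_nB_n<\infty$, that $\Phi(U_{0,n})\to\Phi(U_0)$ in $L^1(Q)$ for a state $U_0$, that $H_n\to H$ uniformly, and that $U_n\to U$ in $\mathcal D'(Q_T)$. Then $\vr\ge0$, $\vt>0$, $\vu\in L^2W_0^{1,2}$, and
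\begin{equation}\label{strong}
\begin{gathered}
\vr_n\to\vr\text{ in }L^{5/3}(Q_T),\qquad\vt_n\to\vt\text{ in }L^4(Q_T),\qquad\vv_n\to\vv\text{ in }L^2(Q_T),\\
\vm_n\to\vm,\quad\cE_n\to\cE,\quad\bT_n\weak\bT\quad\text{in }L^1(Q_T).
\end{gathered}
\end{equation}
The limit satisfies \eqref{ren} and \eqref{ws}, and
\begin{equation}\label{lsc}
\esssup_tE+\int_{Q_T}\sigma\le\liminf_n\Big(Y_n+\int_{Q_T}\sigma_n\Big).
\end{equation}
\end{Proposition}

Since the limit $U$ is given, we may pass to subsequences freely in the proof. A bar denotes a weak limit in $L^1(Q_T)$.

\subsection{Bounds and products}

By \eqref{pe}, \eqref{korn} and H\"older's inequality, we have uniform bounds for
\begin{gather*}
\vr_n\in L^\infty L^{5/3}\cap L^{26/15}(Q_T),\qquad\vt_n\in L^\infty L^4\cap L^2W^{1,2}\subset L^{14/3}(Q_T),\\
\vu_n\in L^2W_0^{1,2},\qquad\vm_n\in L^\infty L^{5/4},\qquad\bT_n\in L^2L^1\cap L^{30/29}(Q_T).
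\end{gather*}
In particular $\vr_n^{5/3}+\vt_n^4$ is bounded in $L^{26/25}(Q_T)$.

Next we bound $\log\vt_n$. Since $\vt_0>0$, we have $\int_Q\cS_0>(\inf S)\int_Q\vr_0$. Choose $Z_0$ with $\int_Q\cS_0>S(Z_0)\int_Q\vr_0$. For large $n$, \eqref{totent}, \eqref{ent} and conservation of mass bound $\int_Q(\vt_n^{3/2}+\vt_n^3)(t)$ below by a positive constant. In view of the $L^4$ bound there is $\delta>0$ with $|\{\vt_n(t)>\delta\}|>\delta$ for almost all $t$. Poincar\'e's inequality applies to $\log^+(\delta/\vt_n)$, which vanishes on this set. Together with \eqref{korn} and $\log^+\vt_n\le\vt_n$, it bounds $\log\vt_n$ in $L^2W^{1,2}$.

It follows from \eqref{ent} that $\cS_n$ is bounded in $L^2L^{5/4}$. Since $\kappa|\nabla\vt|/\vt\le\sqrt{\kappa\sigma}$, the entropy flux is bounded in $L^1(Q_T)$. By \eqref{ws}, the sum of $\partial_t\cS_n$ and the divergence of this flux is a nonnegative measure. Its mass is at most $\esssup_t\int_Q\cS_n-\int_Q\cS_{0,n}$. So $\cS_n$ is bounded in $BV(0,T;W^{-3,2})$. By \eqref{ren}, the same holds for $b(\vr_n)$ with $b$ admissible.

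The embedding $L^2L^{5/4}\cap\mathcal W\hookrightarrow L^2W^{-1,2}$ is compact, by the fractional Aubin--Lions lemma \cite[Theorem 2.1]{FG}. Therefore
\begin{equation}\label{AL}
\vm_n,\quad\cS_n,\quad b(\vr_n)\quad\text{are precompact in }L^2W^{-1,2}.
\end{equation}
Consequently the product of any of these with $\vu_n$ or $\vt_n$ converges in distributions to the product of the weak limits. In particular $\vm_n\to\vr\vu$ in $L^2W^{-1,2}$, $\vm_n\otimes\vu_n\weak\vm\otimes\vu$, and \eqref{wc} holds.

\subsection{Strong convergence of the temperature}

Let $\cV=\cV_{t,x}(\mathrm dr,\mathrm d\theta)$ be a Young measure generated by $(\vr_n,\vt_n)$. Thus $\Ov{f(\vr,\vt)}=\int f\dd\cV$ whenever $f$ is continuous and $f(\vr_n,\vt_n)$ is equi-integrable \cite{Pe}. By the bound on $\log\vt_n$, it is a probability measure on $[0,\infty)\times(0,\infty)$. In particular $\vt>0$.

By \eqref{ent}, $|\cS|\vt\lesssim1+\vr^{5/3}+\vt^4$, so $\cS_n\vt_n$ is equi-integrable. Hence \eqref{AL} gives, for almost all $(t,x)$,
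\[
\int\cS(r,\theta)(\theta-\vt)\dd\cV=0,\qquad\int b(r)(\theta-\vt)\dd\cV=0 ,
\]
where $b$ runs through a countable, uniformly dense subset of $C_c^1[0,\infty)$. The second identity says that the first marginal of $(\theta-\vt)\cV$ vanishes. We may therefore take $b=\cS(\cdot,\vt(t,x))$ in it, the integrand being dominated by a multiple of $1+r^{5/3}+\theta^4$. Subtracting,
\[
\int\big(\cS(r,\theta)-\cS(r,\vt)\big)(\theta-\vt)\dd\cV=0 .
\]
Since $\cS$ is strictly increasing in the temperature, $\theta=\vt$ holds $\cV$-almost everywhere. So $\vt_n\to\vt$ in measure, and hence in $L^4(Q_T)$. From now on we regard $\cV$ as a measure in $r$ alone.

\subsection{The effective viscous flux}

Put $\mu_*=\frac43\mu+\eta$ and
\[
z_N=\Ov{T_N(\vr)},\qquad g_N=\Ov{T_N^\flat(\vr)\Div\vu},\qquad d_N=\Ov{T_N(\vr)\Div\vu}-z_N\Div\vu .
\]

\begin{Lemma}\label{lem:flux}
For every $N$ we have $\Ov{p\,T_N(\vr)}-\Ov p\,z_N=\mu_*(\vt)\,d_N$ almost everywhere.
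\end{Lemma}

\begin{proof}
Fix $\psi=\psi_i$ and $\lambda=4^l$. Let $b_n=T_N(\vr_n)$, $\vw_n=\cA_\lambda b_n$, and
\begin{align*}
\Pi_n&=p_n-\mu_*(\vt_n)\Div\vu_n,\\
\vZ_n&=(\cR_\lambda b_n)\,\psi\vm_n-b_n\cR_\lambda[\psi\vm_n],\\
D_n&=\nabla\vu_n:\nabla\vw_n-\Div\vu_n\Div\vw_n=\Div\big[(\vw_n\cdot\nabla)\vu_n-\vw_n\Div\vu_n\big].
\end{align*}
The last equality holds because $\nabla\vw_n$ is symmetric. For the same reason $\bS_n:\nabla\vw_n=\mu_*\Div\vu_n\Div\vw_n+2\mu D_n$. Using \eqref{dtA} we obtain
\begin{equation}\label{fluxid}
\begin{split}
\cM_n(\psi\vw_n)={}&\int_{Q_T}\psi\,\Pi_n\,(b_n-\lambda^2\Gamma_\lambda*b_n)\\
&+\int_{Q_T}\big[\vu_n\cdot\vZ_n-2\psi\mu(\vt_n)D_n\big]\\
&+\int_{Q_T}\Big[(\vm_n\partial_t\psi+\bT_n\nabla\psi)\cdot\vw_n-\psi\vm_n\cdot\cA_\lambda[T_N^\flat(\vr_n)\Div\vu_n]\Big].
\end{split}
\end{equation}
By \eqref{B}, the left-hand side is at most $2^{i+N-l}\sup_nB_n$ in absolute value.

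\emph{The limit $n\to\infty$.} Define $\vw,\vZ,D$ by the same formulas from $z_N,\vm,\vu$. By \eqref{AL} we may assume, for almost all $t$, that $b_n(t)\to z_N(t)$ weakly-$*$ in $L^\infty(Q)$ and $\vm_n(t)\weak\vm(t)$ in $L^{5/4}(Q)$. An integral operator with kernel $O(|x-y|^{-2})$ therefore maps $b_n$ to a bounded sequence that converges almost everywhere in $Q_T$. This applies to $\vw_n$, to $\Gamma_\lambda*b_n$, and to the commutator $\chi\cR_\lambda b_n-\cR_\lambda(\chi b_n)$ with $\chi\in C_c^\infty(Q)$. We use this on each line of \eqref{fluxid}.

The first line tends to $\int\psi\big(\Ov{\Pi\,T_N(\vr)}-\Ov\Pi\,\lambda^2\Gamma_\lambda*z_N\big)$.

For the second line, note that for almost all $t$
\[
\int_Q\chi\vZ_n=\int_Q\big[\chi\cR_\lambda b_n-\cR_\lambda(\chi b_n)\big]\psi\vm_n\to\int_Q\chi\vZ .
\]
Moreover $\vZ_n$ is bounded in $L^\infty L^r$ for $\frac65<r<\frac54$, and $L^r$ embeds compactly in $W^{-1,2}$. So $\vZ_n\to\vZ$ in $L^2W^{-1,2}$, and $\int\vu_n\cdot\vZ_n\to\int\vu\cdot\vZ$. The divergence form of $D_n$ shows that $D_n\to D$ in distributions. As $D_n$ is bounded in $L^{3/2}(Q_T)$, it converges weakly there, while $\mu(\vt_n)\to\mu(\vt)$ in $L^3(Q_T)$.

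In the third line, $\vw_n\to\vw$ in every $L^r(Q_T)$ with $r<\infty$. The last term pairs $\vm_n$ with a sequence that converges weakly in $L^2W_0^{1,2}$, so \eqref{AL} applies.

Since $\lambda^2\Gamma_\lambda*z_N=z_N-\Div\vw$, we have proved that
\begin{equation}\label{fluxlim}
\Big|\int_{Q_T}\psi\big(\Ov{\Pi\,T_N(\vr)}-\Ov\Pi\,z_N\big)\Big|\le2^{i+N-l}\sup_nB_n+|J_\lambda|,
\end{equation}
where
\[
J_\lambda=\int_{Q_T}\Big[\psi\Ov\Pi\Div\vw+\vu\cdot\vZ-2\psi\mu(\vt)D+(\vm\partial_t\psi+\Ov\bT\nabla\psi)\cdot\vw-\psi\vm\cdot\cA_\lambda g_N\Big].
\]

\emph{The limit $l\to\infty$.} In $J_\lambda$ the operators act on functions that do not depend on $\lambda$. By \eqref{Azero} and dominated convergence in time, $\vw\to0$ in $L^rW^{1,r}$ for all $r<\infty$, $\vZ\to0$ in $L^2L^{6/5}$, and $\cA_\lambda g_N\to0$ in $L^2W^{1,2}$. Hence $J_\lambda\to0$, and the left-hand side of \eqref{fluxlim} vanishes for every $\psi_i$. Since $\mu_*(\vt_n)\to\mu_*(\vt)$ in $L^4(Q_T)$, this is the assertion.
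\end{proof}

\subsection{Strong convergence of the density}\label{ss:dens}

We write $\iint$ for integration against $\cV(\mathrm dr)\cV(\mathrm dr')$.

\emph{Step 1: the variance of $\cV$ is integrable.} Let $V_N=\iint|T_N(r)-T_N(r')|^2$. By \eqref{pe}, $p(r,\vt)-p(r',\vt)\gtrsim(r-r')^{5/3}$ for $r>r'$. The function $T_N$ is nondecreasing and $1$-Lipschitz. Jensen's inequality and Lemma~\ref{lem:flux} thus give
\[
V_N^{4/3}\lesssim\iint\big(p(r,\vt)-p(r',\vt)\big)\big(T_N(r)-T_N(r')\big)=2\mu_*(\vt)\,d_N .
\]
In particular $d_N\ge0$. On the other hand,
\[
\int_{Q_T}d_N=\lim_n\int_{Q_T}(T_N(\vr_n)-z_N)\Div\vu_n\lesssim\Big(\int_{Q_T}V_N\Big)^{1/2}.
\]
By H\"older's inequality,
\[
\int_{Q_T}V_N\lesssim\Big(\int_{Q_T}(1+\vt)^3\Big)^{1/4}\Big(\int_{Q_T}d_N\Big)^{3/4}\lesssim\Big(\int_{Q_T}V_N\Big)^{3/8}
\]
with constants independent of $N$. Fatou's lemma yields $V=\iint|r-r'|^2\in L^1(Q_T)$. We have $z_N\to\vr$ almost everywhere and $|T_N(\vr)-z_N|^2\le V$. Hence
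\begin{equation}\label{L2}
T_N(\vr)-z_N\to0\quad\text{in }L^2(Q_T).
\end{equation}

\emph{Step 2: the limit satisfies \eqref{ren}.} In view of \eqref{wc}, it suffices to treat $b$ with $b'=0$ outside some interval $[0,M]$. By \eqref{ren} for $U_n$ and \eqref{AL}, the zero extensions satisfy $\partial_tz_N+\Div(z_N\vu)=-g_N$ on $(0,T)\times\R^3$, with initial value $T_N(\vr_0)$. A bounded solution of such an equation with $\vu\in L^2W^{1,2}$ and an integrable source can be renormalized, by the commutator lemma of DiPerna and Lions \cite{DL}. That is,
\[
\partial_tb(z_N)+\Div(b(z_N)\vu)+b^\flat(z_N)\Div\vu=-b'(z_N)g_N,
\]
with initial value $b(T_N(\vr_0))$. We let $N\to\infty$, and need only show that the right-hand side tends to zero in $L^1(Q_T)$. If $N\ge2M$, then at points where $z_N\le M$,
\[
|T_N^\flat(r)|\le\mathbf 1_{r>N}T_N(r)\le2\,\mathbf 1_{r>N}(T_N(r)-z_N)\le2\,\mathbf 1_{r>N}\int|r-r'|\,\cV(\mathrm dr').
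\]
Weak lower semicontinuity and the $L^2$ bound on $\Div\vu_n$ now give
\[
\Big(\int_{\{z_N\le M\}}|g_N|\Big)^2\lesssim\lim_n\int_{\{z_N\le M\}}|T_N^\flat(\vr_n)|^2\le4\int_{Q_T}\iint\mathbf 1_{r>N}|r-r'|^2 .
\]
The last expression tends to zero by dominated convergence, because $V\in L^1(Q_T)$.

\emph{Step 3: $\cV$ is a Dirac mass.} Let $L_N(r)=r\int_1^rT_N(y)y^{-2}\dd y$, so that $L_N^\flat=T_N$. The functions $b=L_N(\cdot+\varepsilon)$ are admissible, and $(b,b^\flat)\to(L_N,T_N)$ uniformly as $\varepsilon\to0$. So \eqref{ren} holds with $b=L_N$, both for $U_n$ and for $U$. Test these equations with functions of time, subtract, and let $n\to\infty$. Since $d_N\ge0$, for almost all $t$
\[
\int_Q\big(\Ov{L_N(\vr)}-L_N(\vr)\big)(t)=\int_0^t\!\!\int_Q\big[(T_N(\vr)-z_N)\Div\vu-d_N\big]\lesssim\|T_N(\vr)-z_N\|_{L^2(Q_T)} .
\]
We have $|L_N(r)|\le r|\log r|$, and $L_N(r)=r\log r$ for $r\le N$. Letting $N\to\infty$ and using \eqref{L2}, we obtain
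\[
\int_{Q_T}\Big(\int r\log r\dd\cV-\vr\log\vr\Big)\le0 .
\]
Strict convexity forces $\cV=\delta_\vr$. So $\vr_n\to\vr$ in measure, and hence in $L^{5/3}(Q_T)$.

\subsection{Conclusion}

Now $\vv_n\weak\vv$ in $L^2(Q_T)$, and $\int|\vv_n|^2=\int\vm_n\cdot\vu_n\to\int|\vv|^2$ by \eqref{AL}. So $\vv_n\to\vv$ strongly. The rest of \eqref{strong} follows from \eqref{pe}.

It remains to pass to the limit in \eqref{ws}. We have $\cS_n\to\cS$ in $L^1(Q_T)$ and in $L^2W^{-1,2}$, while $\vu_n\cdot\nabla\psi$ converges weakly in $L^2W_0^{1,2}$. This handles the terms containing $\cS_n$. By \eqref{squares}, $\sigma_n$ is a sum of squares of expressions $\alpha(\vt_n)q_n$, where $\alpha$ is continuous on $(0,\infty)$ and $q_n\weak q$ in $L^2(Q_T)$. These expressions are bounded in $L^2(Q_T)$, and Egorov's theorem identifies their weak limits as $\alpha(\vt)q$. So $\int\psi\sigma$ is lower semicontinuous for bounded $\psi\ge0$, which also gives \eqref{lsc}. The flux $\kappa(\vt_n)\nabla\vt_n/\vt_n$ is one of these expressions multiplied by $\sqrt{\kappa(\vt_n)}$, and this factor converges in $L^2(Q_T)$. Finally, Fatou's lemma applies to $\psi\vr_nH_n/\vt_n\ge0$. Proposition~\ref{prop:comp} is proved. \qed

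\section{The limit for vanishing time step}\label{sec:limit}

\subsection{Stochastic compactness method}

Consider $X_n=(\Phi(U_0),H,W,U_n,B_n)$ in the Polish space
\[
L^1(Q)\times C([0,T]\times\Ov Q)\times C[0,\infty)^{\mathbb N}\times W^{-3,2}(Q_T)\times\R .
\]
The first three components do not depend on $n$. Moreover $\|U_n\|_{L^1(Q_T)}\lesssim B_n$, and $L^1(Q_T)$ embeds compactly in $W^{-3,2}(Q_T)$. By \eqref{EB} the laws of $X_n$ are tight, so a subsequence converges in law.

We use Skorokhod's theorem in the following form \cite[Theorem 1.10.4 and Addendum 1.10.5]{VW}. If random variables $X_n$ on $\Omega$ converge in law in a Polish space, then there are a probability space $\tilde\Omega$ and measure-preserving maps $\pi_n:\tilde\Omega\to\Omega$ such that $X_n\circ\pi_n$ converges almost surely.

We compose every object of the $n$-th approximation with $\pi_n$ and keep its name. Then $W_n=W\circ\pi_n$ is a Wiener process for the filtration $(\pi_n^{-1}\mf_t)$. The first three components of the limit have the law of the given data. We may therefore denote the limit by $(\Phi(U_0),H,W,U,B)$, where $U_0$ is a state with law $\Lambda$. Since $B_n$ converges, $\sup_nB_n<\infty$ almost surely. By \eqref{round} and the continuity of $H$, the other hypotheses of Proposition~\ref{prop:comp} hold almost surely as well. So \eqref{strong}, \eqref{lsc}, \eqref{wc} and \eqref{ws} hold almost surely.

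Let $(\tilde\mf_t)$ be the usual augmentation of the filtration generated by $U_0$ and the restrictions of $H,W,U$ to times up to $t$. The increments of $W_n$ after time $t$ are independent of the corresponding restrictions of the first four components of $X_n$. Independence is preserved under almost sure convergence. Since $W$ has continuous paths, it is an $(\tilde\mf_t)$-Wiener process. By definition $U$ and $H$ are progressively measurable and $U_0$ is $\tilde\mf_0$-measurable.

\subsection{Convergence of the coefficients}

For $t\in I_j$ define the step functions
\[
\hat\vr_n=\vr_n(t_j),\qquad\hat\vv_n=\vv_n(t_j-),\qquad\hat\vm_n=\sqrt{\hat\vr_n}\,\hat\vv_n,\qquad\hat\vK_{n,k}=\vK_{jk},
\]
with $\hat\vK_{n,k}=0$ for $k>n$. Put $\vK_k=\sqrt\vr\,\vF_k(U)$.

\begin{Lemma}\label{lem:coef}
Almost surely $\hat\vK_n\to\vK$ in $L^2(Q_T;\ell^2)$, and for every bounded $\vphi$
\[
\langle\sqrt{\hat\vr_n}\,\vphi,\hat\vK_n\rangle\to\langle\sqrt\vr\,\vphi,\vK\rangle,\qquad\langle\hat\vv_n,\hat\vK_n\rangle\to\langle\vv,\vK\rangle\qquad\text{in }L^2(0,T;\ell^2).
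\]
\end{Lemma}

\begin{proof}
We fix a point of $\tilde\Omega$ at which Proposition~\ref{prop:comp} applies, and pass to subsequences freely. The functions $\sqrt{\hat\vr_n}$ and $\hat\vv_n$ are bounded in $L^\infty L^2$, and $\|\hat\vK_{n,k}\|\lesssim f_k$. It is therefore enough to treat a fixed $k$.

If $t\in I_j$ and $j<n$, the interval $(t,t_j)$ has length at most $2h$, and the only jump time it can contain is $t_{j-1}$. For bounded admissible $b$, \eqref{ren} and \eqref{am} give, with $\vz_0=0$,
\[
\|b(\hat\vr_n(t))-b(\vr_n(t))\|_{W^{-3,2}}+\|\hat\vm_n(t)-\vm_n(t)\|_{W^{-3,2}}\lesssim\sqrt h+\|\vz_{j-1}\| .
\]
On $I_n$ the left-hand side is bounded. Since $\sum_j\|\vz_j\|^2\le B_n$, it tends to zero in $L^2(0,T)$. Thus $\hat\vm_n\to\vm$ and $b(\hat\vr_n)\to b(\vr)$ in $L^2W^{-3,2}$. The choices $b=T_N$ and $b=T_N^2$ show that $T_N(\hat\vr_n)\to T_N(\vr)$ in $L^2(Q_T)$. As $\hat\vr_n$ is bounded in $L^\infty L^{5/3}$, we get $\hat\vr_n\to\vr$ in $L^1(Q_T)$.

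By \eqref{strong} we may assume that $(\vr_n,\vt_n,\vv_n)$ converges almost everywhere. Then $U_n\to U$ almost everywhere on $\{\vr>0\}$. The function $\sqrt{\vr_n}\,\vF_k(U_n)$ is dominated by $f_k(\sqrt{\vr_n}+|\vv_n|)$, which converges in $L^2(Q_T)$ and tends to zero on $\{\vr=0\}$. Hence $\sqrt{\vr_n}\,\vF_k(U_n)\to\vK_k$ in $L^2(Q_T)$. Averaging over the intervals $I_j$ is a contraction of $L^2(Q_T)$ that converges strongly to the identity. The indicator in \eqref{kick} tends to $1$ in measure on $\{\vr>0\}$, and $\vK_k$ vanishes elsewhere. So $\hat\vK_{n,k}\to\vK_k$ in $L^2(Q_T)$.

We may now replace $\hat\vK_{n,k}$ by $\vK_k$ in the two scalar products. Along a subsequence, for almost all $t$, we have $\sqrt{\hat\vr_n(t)}\to\sqrt{\vr(t)}$ in $L^2(Q)$ and $\hat\vm_n(t)\to\vm(t)$ in distributions. Every weak limit point of $\hat\vv_n(t)$ in $L^2(Q)$ therefore equals $\vv(t)$ on $\{\vr(t)>0\}$, and $\vK_k(t)$ vanishes off this set. Both scalar products thus converge for almost all $t$. They are uniformly bounded, so they converge in $L^2(0,T)$.
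\end{proof}

\subsection{The limit in the stochastic integral}

\begin{Lemma}\label{lem:ito}
For each $n$ let $G_{jk}$, $j,k\le n$, be real and $\pi_n^{-1}\mf_{(j-1)h}$-measurable, with $|G_{jk}|\le Cf_kY_j$ for a deterministic $C$. Let $G_n$ equal $(G_{j1},\dots,G_{jn},0,\dots)$ on $I_j$. If $G_n\to G$ in $L^2(0,T;\ell^2)$ almost surely and $G$ is $(\tilde\mf_t)$-progressive, then
\[
\sum_{j,k\le n}G_{jk}\xi_{jk}\to\int_0^TG\dd W\quad\text{in probability.}
\]
\end{Lemma}

\begin{proof}
The rounding errors in the $\xi_{jk}$ are centred, bounded by $h$, and independent of each other and of the past. By \eqref{energy}, the difference between the sum and $\int_0^TG_n\dd W_n$ has second moment $\lesssim nh^2\to0$.

Divide $(0,T)$ into $i$ equal intervals. Let $P_i$ keep the first $i$ components of a function and replace them, on each interval, by their mean over the preceding one (by zero on the first). The $P_i$ are contractions of $L^2(0,T;\ell^2)$, preserve adaptedness, and converge strongly to the identity. For fixed $i$ we have $\int P_iG_n\dd W_n\to\int P_iG\dd W$ almost surely, since these are finite sums. Any It\^o integral satisfies
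\[
\PP\Big(\Big|\int_0^TR\dd W\Big|>\varepsilon\Big)\le\frac{\delta^2}{\varepsilon^2}+\PP\big(\|R\|_{L^2(0,T;\ell^2)}\ge\delta\big).
\]
Apply this to $\int(G_n-P_iG_n)\dd W_n$ and to $\int(G-P_iG)\dd W$. Then let $n\to\infty$, $i\to\infty$ and $\delta\to0$, in this order.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $\psi\in C_c^\infty[0,T)$, extended by zero, and $\vphi\in C_c^\infty(Q;\R^3)$. Use $\psi\vphi$ in \eqref{am}, and integrate \eqref{ae} against $-\psi'$. The terms without $\vz_j$ converge almost surely, by \eqref{strong} and the convergence of the data. By \eqref{pred} and Lemma~\ref{lem:coef}, we may apply Lemma~\ref{lem:ito} to
\[
G_{jk}=\psi(t_j)\big\langle\sqrt{\vr_n(t_j)}\,\vphi,\vK_{jk}\big\rangle\qquad\text{and}\qquad G_{jk}=\psi(t_j)\langle\vv_n(t_j-),\vK_{jk}\rangle .
\]
This produces the stochastic integrals in \eqref{wm} and \eqref{we}.

Only the quadratic term in \eqref{ae} is left. The conditional expectation of $\|\vz_j\|^2$ at time $(j-1)h$ is $\gamma_nh\sum_k\|\vK_{jk}\|^2$, where $\gamma_n=h^{-1}\E\xi_{11}^2\to1$. The deviations of $\|\vz_j\|^2$ from these conditional expectations are orthogonal. By \eqref{energy} each has second moment $\lesssim h^2$, so their weighted sum tends to zero in $L^2(\tilde\Omega)$. Lemma~\ref{lem:coef} now gives
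\[
\sum_j\psi(t_j)\|\vz_j\|^2\to\int_0^T\psi\sum_k\|\vK_k\|^2=\int_{Q_T}\psi\sum_k\vr|\vF_k(U)|^2\quad\text{in probability.}
\]

Hence \eqref{wm} and \eqref{we} hold almost surely for each test function. The process $\int_0^\cdot\vr\vF(U)\dd W$ is continuous in $W^{-3,2}(Q)$, and the martingale in \eqref{we} is continuous too. After integration by parts in time, both identities are pathwise continuous in the test functions. One null set therefore serves for all of them.

By \eqref{wc} and \eqref{wm}, $\vr$ and $\vm$ have representatives that are continuous in $W^{-3,2}(Q)$. They are bounded in $L^{5/3}$ and $L^{5/4}$ respectively, hence weakly continuous in these spaces. Finally, \eqref{lsc}, \eqref{energy} and Fatou's lemma show that $\esssup_tE+\int_{Q_T}\sigma$ has moments of all orders. By \eqref{pe}, \eqref{korn} and $|\vm|^{5/4}\le\vr^{5/3}+|\vv|^2$, this gives Definition~\ref{def}(a). The proof is complete. \qed

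\section{Concluding remarks}

The solution constructed here also satisfies the renormalized equation \eqref{ren}, and its energy and entropy production have moments of all orders. No derivative of $\vF_k$ was used. The heat source was carried through the whole proof, and may depend on the initial data and on the past of the noise.

The noise enters Section~\ref{sec:comp} only through the number $\sup_nB_n$. The constants in that section need not be integrable, and the subsequences need not be chosen measurably. This is useful for the bound on $\log\vt_n$, which depends on the distance of the initial entropy from its infimum. Hypothesis \eqref{init} gives no control of that distance.

\end{document}
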